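\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\bH}{\mathbb H}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\bf\Large A Wishart Comparison Theorem for\\ Large-Scale Curve Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Most procedures for a large collection of serially dependent curves start from
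the sample covariance function. Guo and Qiao (2018) bounded its error along fixed
test functions in terms of a functional stability measure $\cM$. We prove that,
for $n$ observations of a Gaussian curve time series, the entire error is
dominated in the convex order by a universal multiple of the symmetrized error of
$\lfloor n/\cM\rfloor$ independent observations. Every moment bound for
independent Gaussian data, in every norm, therefore transfers to dependent data.
The effective sample size $n/\cM$ replaces the earlier $n/\cM^2$, and it is optimal
for all norms at once. The proof rests on the noncommutative Grothendieck
inequality. We deduce dimension-free concentration bounds that are uniform over
arbitrary classes of test functions, and extend them to linear processes with
general sub-Gaussian innovations. As applications, we obtain sharper bounds for
functional principal component analysis and a polynomially faster rate for sparse
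vector functional autoregressions, the latter without any eigengap condition.
\end{abstract}

\section{Introduction}
Panels of curves recorded over time, such as the daily load profiles of many
households, are dependent both across the panel and over time. The number $p$ of
curves often exceeds the number $n$ of time points. Guarantees for methods that
handle such data rest on nonasymptotic control of sample second moments.

Let $X_t=(X_{t1},\dots,X_{tp})^T$, $t\in\bZ$, be a centered stationary sequence of
random curves on a compact interval $\mathcal U$. Its autocovariance operators and
their estimates are
\[
\Sigma_h=E(X_t\otimes X_{t+h}),\qquad
\wh\Sigma_h=\frac1{n-h}\sum_{t=1}^{n-h}X_t\otimes X_{t+h},\qquad 0\le h<n .
\]
Guo and Qiao (2018), henceforth GQ, introduced a functional stability measure
$\cM\ge1$. Their Theorem~1, on which the rest of their theory is built, shows for a
Gaussian process and a fixed test function $\Phi$ that
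\begin{equation}\label{gq}
P\big\{|\ip{\Phi}{(\wh\Sigma_0-\Sigma_0)\Phi}|>\eta\ip{\Phi}{\Sigma_0\Phi}\big\}
\le2\exp\big\{-cn\min(\eta^2/\cM^2,\ \eta/\cM)\big\},
\end{equation}
with a similar bound for bilinear forms. Two questions remain.
{\it (i) What does $\cM$ imply about $\wh\Sigma_0-\Sigma_0$ as an operator, under an
arbitrary norm? (ii) How many independent observations are $n$ dependent ones
worth?}

Our main theorem answers both. Let $W_m$ be the sample covariance of
$m=\max\{1,\lfloor n/\cM\rfloor\}$ independent $N(0,\Sigma_0)$ curves. Then, for
every even, nonnegative, lower semicontinuous convex function $F$,
\begin{equation}\label{intro}
EF(\wh\Sigma_0-\Sigma_0)\le EF\{8(W_m-\Sigma_0)\}.
\end{equation}
For every $\Sigma_0$ and every $\cM\in[1,n]$, a single process with these
parameters satisfies the reverse inequality for all $F$, with another universal
constant. The comparison needs no mixing condition and no separability of the
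temporal and cross-sectional dependence. A version of it covers autocovariances,
cross-covariances and nonstationary sequences.

We use the comparison to sharpen the subsequent steps of GQ's theory: bounds under
functional matrix norms, bounds for {\it functional principal component analysis}
(FPCA), and estimation of sparse {\it vector functional autoregressive} (VFAR)
models.

{\bf Related literature}. The measure $\cM$ is a scale-free version of the one in
Basu and Michailidis (2015). Guo and Qiao (2023) retain the bound \eqref{gq}, and
Fang, Guo and Qiao (2022) extend it to linear processes whose innovations have
independent sub-Gaussian components. Their errors are of order $\cM n^{-1/2}$ and
their test functions are fixed. For independent data, sharp dimension-free
operator norm bounds are due to Koltchinskii and Lounici (2017), and to Chen and
Sanz-Alonso (2026) for cross-covariances. Han and Li (2020) treat the operator norm
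for vector time series with geometrically decaying coupling coefficients. Their
bound is free of logarithms in the Gaussian case and has logarithmic factors in the
sub-Gaussian case.

Two consequences of \eqref{intro} are also accessible by existing methods. For one
fixed $\Phi$, the gain from $\cM$ to $\cM^{1/2}$ follows from a more careful use of
the Hanson--Wright inequality. For suprema of Gaussian quadratic forms, it can be
extracted from the chaos bound of Krahmer, Mendelson and Rauhut (2014). Neither
route gives a statement for all convex functions, and we know of no earlier
comparison of the form \eqref{intro}. Our main tool is the noncommutative
Grothendieck inequality of Pisier (1978) and Haagerup (1985). We apply it after
enlarging the matrices involved, a step similar in spirit to the reduction in Regev
and Vidick (2014). For non-Gaussian data we also use the sub-Gaussian comparison
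theorem of van Handel (2025), which builds on work of Talagrand and of J.~Liu; see
Song and Talagrand (2026) for a short proof. Our FPCA argument follows the relative
perturbation approach of Mas and Ruymgaart (2015), Wahl (2019) and Jirak and Wahl
(2023). Jirak (2016) gives related expansions for dependent curves under moment
conditions.

{\bf Outline of the paper}. Section~\ref{main} states the comparison theorem, its
optimality and the resulting concentration bounds. Section~\ref{vfar} treats VFAR
models, and Section~\ref{disc} lists what remains open. The proofs are in the
Appendix.

{\bf Notation}. Put $\bH=L_2(\mathcal U)$. The operator $a\otimes b$ maps $f$ to
$\ip bf a$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and
$\|\cdot\|_\cS$, and $\le$ between self-adjoint operators is the usual order. For an
operator $B=(B_{jk})$ on $\bH^p$, let $\|B\|_{\max}=\max_{j,k}\|B_{jk}\|_\cS$,
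$\|B\|_F=(\sum_{j,k}\|B_{jk}\|_\cS^2)^{1/2}$ and
$\|B\|_\infty=\max_j\sum_k\|B_{jk}\|_\cS$. We write $B_{JK}$ for a block of $B$, and
$\|\Phi\|_0$ for the number of nonzero components of $\Phi\in\bH^p$. For a random
variable, $\|\xi\|_{L_x}=(E|\xi|^x)^{1/x}$, and $\|\xi\|_{\psi_1},\|\xi\|_{\psi_2}$
are the usual Orlicz norms. Positive constants $c,C$ may change from line to line
and are universal unless stated otherwise. For integrable random elements of a
separable Hilbert space, the {\it convex order} $U\cx V$ means that $EF(U)\le EF(V)$
for every lower semicontinuous convex $F$ with values in $[0,\infty]$. Random
operators are regarded as elements of the Hilbert--Schmidt space.

\section{Main results}\label{main}
\subsection{Functional stability measure and effective sample size}

\begin{condition}\label{c1}
The process is centered and stationary with $E\|X_t\|^2<\infty$. It has spectral
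density operators $\cF_\theta$, so that
$\Sigma_h=\int_{-\pi}^\pi\cF_\theta e^{ih\theta}d\theta$ in the weak sense. For
$k=1,\dots,p$, let $\cM_k$ be the least constant such that, for almost every
$\theta$ and all complex-valued $\Phi$ with $\|\Phi\|_0\le k$,
\[
2\pi\ip{\Phi}{\cF_\theta\Phi}\le\cM_k\ip{\Phi}{\Sigma_0\Phi}.
\]
The functional stability measure $\cM=\cM_p$ is finite.
\end{condition}

This is the stability condition of GQ, and $1\le\cM_1\le\dots\le\cM_p$. Restricting
$\Phi$ to be real changes $\cM_k$ by a factor of at most two, because
$\cF_\theta\le\cF_\theta+\overline{\cF_\theta}$. We use the condition only through
the following time-domain property.

\begin{definition}\label{d1}
Let $\Sigma$ be a trace-class covariance operator on a separable Hilbert space, and
let $1\le m\le N$ be integers. A centered sequence $(U_t)_{t\le N}$ belongs to
$\cE(\Sigma,m)$ if, for all $\phi,\phi_1,\dots,\phi_N$,
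\begin{equation}\label{eff}
\sum_{t=1}^NE\ip{\phi}{U_t}^2\le N\ip{\phi}{\Sigma\phi},\qquad
E\Big(\sum_{t=1}^N\ip{\phi_t}{U_t}\Big)^2\le\frac Nm\sum_{t=1}^N\ip{\phi_t}{\Sigma\phi_t}.
\end{equation}
\end{definition}

A bounded linear map $L$ sends $\cE(\Sigma,m)$ into $\cE(L\Sigma L^*,m)$. Define
\[
m_k(N)=\max\{1,\lfloor N/\cM_k\rfloor\},\qquad\text{so that}\quad
N/(2\cM_k)\le m_k(N)\le N .
\]

\begin{lemma}\label{l1}
Under Condition~\ref{c1}, if $|J|\le k$, then any $N$ consecutive terms of the
subprocess $(X_{tj})_{j\in J}$ belong to $\cE(\Sigma_{0,JJ},m_k(N))$.
\end{lemma}

\subsection{Comparison with an independent sample}

\begin{theorem}\label{t1}
Let $(U_t,V_t)_{t\le N}$ be jointly Gaussian, with $(U_t)\in\cE(\Sigma_U,m)$ and
$(V_t)\in\cE(\Sigma_V,m)$. Let $Z_i\sim N(0,\Sigma_U)$ and $Z_i'\sim N(0,\Sigma_V)$,
$i\le m$, all be independent. Let $W_m=m^{-1}\sum_iZ_i\otimes Z_i$, and let $W_m'$
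be an independent copy of $W_m$. Then
\begin{align}
\frac1N\sum_{t=1}^N\{U_t\otimes V_t-E(U_t\otimes V_t)\}
&\cx\frac8m\sum_{i=1}^mZ_i\otimes Z_i',\label{cross}\\
\frac1N\sum_{t=1}^N\{U_t\otimes U_t-E(U_t\otimes U_t)\}
&\cx4(W_m-W_m').\label{auto}
\end{align}
In particular, let $\{X_t\}$ be Gaussian and satisfy Condition~\ref{c1}, and let
$|J|,|K|\le k$. Then \eqref{cross} holds for $\wh\Sigma_{h,JK}-\Sigma_{h,JK}$ with
$\Sigma_U=\Sigma_{0,JJ}$, $\Sigma_V=\Sigma_{0,KK}$ and $m=m_k(n-h)$, and
\eqref{auto} holds for $\wh\Sigma_{0,JJ}-\Sigma_{0,JJ}$ with $m=m_k(n)$.
\end{theorem}

We make three comments. First, $4(W_m-W_m')$ is the midpoint of $8(W_m-\Sigma_U)$
and $-8(W_m'-\Sigma_U)$, so \eqref{auto} implies \eqref{intro}. Second, $F$ may be
any increasing convex function of a seminorm. This covers Schatten norms, the norm
$\|\cdot\|_\infty$, and the stochastic error of any banded or tapered estimate.
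Nothing is assumed about the dependence between the two sequences. Third, the
second inequality in \eqref{eff} alone leads only to a comparison with
$\cM(W_n-W_n')$, which is the scale $\cM n^{-1/2}$ of \eqref{gq}. The two
inequalities in \eqref{eff} turn out to be the row and column constraints of the
noncommutative Grothendieck inequality, which allows us to use them together.

The next result shows that the sample size $m$ is of the right order for every $F$.

\begin{proposition}\label{p1}
Fix a trace-class covariance operator $\Sigma\ne0$ and $\cM\in[1,n]$, and put
$a=(\cM-1)/(\cM+1)$. The stationary Gaussian process with $\Sigma_h=a^{|h|}\Sigma$
has functional stability measure $\cM$. With $m=\lfloor n/\cM\rfloor$, it satisfies
\[
(W_m-\Sigma)/576\ \cx\ \wh\Sigma_0-\Sigma .
\]
\end{proposition}

Thus, for every norm and every moment, the worst error among Gaussian processes
with given $(\Sigma_0,\cM)$ is within universal factors of the error of
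$\lfloor n/\cM\rfloor$ independent observations.

\subsection{Concentration bounds on $\wh\Sigma_h$}
Let $T_1,T_2\subset\bH^p$ be classes of test functions. For $Z\sim N(0,\Sigma_0)$
and $a=1,2$, put
\[
\sigma_a^2=\sup_{\Phi\in T_a}\ip{\Phi}{\Sigma_0\Phi},\qquad
w_a=E\sup_{\Phi\in T_a}|\ip{\Phi}{Z}|,\qquad r_a=w_a^2/\sigma_a^2,
\]
and assume $0<w_a<\infty$. Suppose that each class is supported on a fixed set of
at most $k$ coordinates; the choice $k=p$ is no restriction. Write
\[
D_h(T_1,T_2)=\sup_{\Phi\in T_1,\Psi\in T_2}|\ip{\Phi}{(\wh\Sigma_h-\Sigma_h)\Psi}|.
\]

\begin{theorem}\label{t2}
Suppose that $\{X_t\}$ is Gaussian and satisfies Condition~\ref{c1}, and let
$m=m_k(n-h)$. For every $x\ge1$, with probability at least $1-e^{-x}$,
\begin{equation}\label{unif}
D_h(T_1,T_2)\le C\sigma_1\sigma_2\Big\{\sqrt{\frac{r_1+r_2+x}{m}}
+\frac{\sqrt{(r_1+x)(r_2+x)}}{m}\Big\}.
\end{equation}
\end{theorem}

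For singletons $r_a\le1$, and the exponent in \eqref{gq} becomes
$-c(n/\cM_k)\min(\eta^2,\eta)$. For the unit ball $r_a\le\tr(\Sigma_0)/\|\Sigma_0\|$,
and \eqref{unif} is the Koltchinskii--Lounici bound with $n/\cM$ in place of $n$.
When $\cM=1$, it has the same form as the cross-covariance bound of Chen and
Sanz-Alonso (2026).

Next, let $\lambda_0=\max_j\tr(\Sigma_{0,jj})$ and $\lambda_*=\max_j\|\Sigma_{0,jj}\|$.

\begin{theorem}\label{t3}
Suppose that $\{X_t\}$ is Gaussian and satisfies Condition~\ref{c1}. Let
$m=m_1(n-h)$ and $B(x)=\lambda_0m^{-1/2}+\lambda_*\{(x/m)^{1/2}+x/m\}$. For every
$x\ge1$, each of the bounds
\[
\|\wh\Sigma_h-\Sigma_h\|_{\max}\le CB(x+2\log p),\qquad
\|\wh\Sigma_h-\Sigma_h\|_F\le CpB(x)
\]
holds with probability at least $1-e^{-x}$.
\end{theorem}

Theorem~2 of GQ gives the elementwise rate $\cM_1\lambda_0(\log p/n)^{1/2}$. Here
$\cM_1$ enters through its square root, and $\log p$ is attached to the largest
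eigenvalue rather than to the trace. The Frobenius bound has an exponential tail,
whereas the tail in their Theorem~3 is polynomial.

We now drop Gaussianity.

\begin{condition}\label{c2}
$X_t=\sum_{l\in\bZ}A_l\varepsilon_{t-l}$, where the $\varepsilon_s$ are i.i.d.,
centered, square integrable elements of a separable Hilbert space, and the $A_l$
are bounded operators with $\sum_lE\|A_l\varepsilon_0\|^2<\infty$. For some $\kappa$
and all $u$, $\|\ip{u}{\varepsilon_0}\|_{\psi_2}\le\kappa\|\ip{u}{\varepsilon_0}\|_{L_2}$.
\end{condition}

\begin{theorem}\label{t4}
Suppose that Conditions~\ref{c1} and \ref{c2} hold, and let $m=m_k(n-h)$. For every
$x\ge1$, with probability at least $1-e^{-x}$,
\begin{equation}\label{unif2}
D_h(T_1,T_2)\le C\kappa^2\sigma_1\sigma_2
\Big\{\sqrt{\frac{r_1+r_2+x}{m}}+\frac{r_1+r_2+x}{m}\Big\}.
\end{equation}
\end{theorem}

Condition~\ref{c2} contains the class of Fang, Guo and Qiao (2022). It requires
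neither independent components nor absolutely summable coefficients. For these
processes, \eqref{unif2} gives an operator norm bound without the logarithmic
factors in the sub-Gaussian result of Han and Li (2020).

Theorem~\ref{t1} itself does not extend to this class. Take i.i.d.\
$X_t=\zeta_tg_t$, where $g_t\sim N(0,I_d)$ and $\zeta_t^2$ is independent of $g_t$
and uniform on $\{0,2\}$. Then $\tr\wh\Sigma_0$ has variance at least $d^2/n$, while
$\tr W_n$ has variance $2d/n$.

\subsection{Concentration bounds under a FPCA framework}
Let $(\lambda_{jl},\phi_{jl})_{l\ge1}$ and $(\wh\lambda_{jl},\wh\phi_{jl})_{l\ge1}$
be the eigenpairs of $\Sigma_{0,jj}$ and $\wh\Sigma_{0,jj}$ in decreasing order,
with $\ip{\wh\phi_{jl}}{\phi_{jl}}\ge0$. The covariances between scores and their
estimates are $\sigma_{jkll'}=\ip{\phi_{jl}}{\Sigma_{0,jk}\phi_{kl'}}$ and
$\wh\sigma_{jkll'}=\ip{\wh\phi_{jl}}{\wh\Sigma_{0,jk}\wh\phi_{kl'}}$.

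\begin{condition}\label{c3}
There are $c_0>0$ and $\alpha>1$ such that
$\lambda_{jl}-\lambda_{j(l+1)}\ge c_0l^{-\alpha-1}$ for all $j$ and $l$.
\end{condition}

Set $\nu=\alpha+1$. If in addition $\lambda_{jl}\le C_0l^{-\alpha}$ for all $j$ and
$l$, set $\nu=1$ instead.

\begin{theorem}\label{t5}
Suppose that Conditions~\ref{c1} and \ref{c3} hold, and that $\{X_t\}$ is Gaussian
or satisfies Condition~\ref{c2}. There are constants $c,C$, depending only on
$\alpha,c_0,\lambda_0$ and, where they apply, $C_0$ and $\kappa$, with the following
property. Let $x\ge\log(3M)$ and $\eta=(\cM_1x/n)^{1/2}$, and suppose that
$M^\nu\eta\le c$. Then, with probability at least $1-2p^2M^2e^{-x}$, for all
$j,k\le p$ and $l,l'\le M$,
\[
\frac{|\wh\lambda_{jl}-\lambda_{jl}|}{\lambda_{jl}}\le C\eta,\qquad
\|\wh\phi_{jl}-\phi_{jl}\|\le Cl^\nu\eta,\qquad
\frac{|\wh\sigma_{jkll'}-\sigma_{jkll'}|}{(\lambda_{jl}\lambda_{kl'})^{1/2}}
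\le C(l+l')^\nu\eta .
\]
\end{theorem}

The corresponding uniform bounds in Theorems~4--6 of GQ have $\cM_1$ in place of
$\cM_1^{1/2}$ and $\alpha+1$ in place of $\nu$. Their bounds for eigenvalues and
scores need $n\gtrsim\cM_1^2M^{4\alpha+2}\log(pM)$. Ours need
$n\gtrsim\cM_1M^{2\nu}\log(pM)$.

\section{Vector functional autoregressive models}\label{vfar}
Suppose that we observe $X_0,\dots,X_n$ from a stationary Gaussian solution of
\[
X_{tj}=\sum_{k=1}^pA_{jk}X_{(t-1)k}+\varepsilon_{tj},\qquad j=1,\dots,p,
\]
where the $\varepsilon_t$ are i.i.d.\ and $\varepsilon_t$ is independent of
$X_{t-1}$. In this section $\Sigma=\Sigma_0$ and
$\wh\Sigma=n^{-1}\sum_{t=1}^nX_{t-1}\otimes X_{t-1}$.

\subsection{Estimation procedure}
We analyze the estimator of GQ, written in operator form. Let $\wh P_k$ be the
projection onto the $q$ leading eigenfunctions of $\wh\Sigma_{kk}$. For each $j$,
let $(\wh A_{j1},\dots,\wh A_{jp})$ minimize
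\begin{equation}\label{crit}
\frac1{2n}\sum_{t=1}^n\Big\|\wh P_jX_{tj}-\sum_{k=1}^pB_kX_{(t-1)k}\Big\|^2
+\gamma_n\sum_{k=1}^p\|B_k\wh\Sigma_{kk}^{1/2}\|_\cS
\end{equation}
over operators with $B_k=\wh P_jB_k\wh P_k$. In the estimated bases this is a
standardized group lasso on the estimated scores.

\subsection{Theoretical properties}
\begin{condition}\label{c4}
For some $\alpha>1$, $\beta>\alpha/2+1$ and $c_1,C_1,C_2>0$:
(i) $c_1l^{-\alpha}\le\lambda_{jl}\le C_1l^{-\alpha}$ for all $j,l$;
(ii) each row of $A$ has at most $s\ge1$ nonzero entries, and
$A_{jk}=\sum_{l,l'}a_{jkll'}\,\phi_{jl}\otimes\phi_{kl'}$ with
$|a_{jkll'}|\le C_2(l+l')^{-\beta-1/2}$.
\end{condition}

\begin{condition}\label{c5}
For some $\underline\mu>0$ and all $\Phi\in\bH^p$,
$\ip{\Phi}{\Sigma\Phi}\ge\underline\mu\sum_k\ip{\Phi_k}{\Sigma_{kk}\Phi_k}$.
\end{condition}

Conditions~\ref{c4}(ii) and \ref{c5} are taken from GQ. Condition~\ref{c4}(i)
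replaces their eigengap condition. It adds an upper bound on the eigenvalues but
allows ties. Let $\bar\mu$ be the least constant such that
$\ip{\Phi}{\Sigma\Phi}\le\bar\mu\sum_k\ip{\Phi_k}{\Sigma_{kk}\Phi_k}$ whenever
$\|\Phi\|_0\le s$. By the Cauchy--Schwarz inequality, $1\le\bar\mu\le s$.

\begin{theorem}\label{t6}
Suppose that Conditions~\ref{c1}, \ref{c4} and \ref{c5} hold. There are constants
$c,C,C'$, depending only on $\alpha,\beta,c_1,C_1,C_2,\underline\mu$, with the
following property. Let $x\ge1$ and $\epsilon=\{\cM_1(q+x)/n\}^{1/2}$, and suppose
that
\[
s\epsilon\le c,\qquad
\gamma_n\ge C\bar\mu^{1/2}\{\epsilon+q^{(1-\alpha)/2-\beta}\}.
\]
Then, with probability at least $1-2p^2e^{-x}$,
$\|\wh A-A\|_\infty\le C'sq^{\alpha/2}\gamma_n$.
\end{theorem}

With $x\asymp\log(2p)$ and the smallest admissible $\gamma_n$, our rate and that of
Theorem~7 of GQ are, respectively,
\[
s\bar\mu^{1/2}\Big\{q^{\alpha/2}\sqrt{\frac{\cM_1(q+\log p)}n}+q^{1/2-\beta}\Big\}
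\quad\text{and}\quad
s^2\cM_1\Big\{q^{3\alpha/2+2}\sqrt{\frac{\log(pq)}n}+q^{\alpha/2+1-\beta}\Big\}.
\]
Let $s$ and $\cM_1$ be bounded and let $p$ grow polynomially in $n$. Optimizing over
$q$ gives $n^{-(2\beta-1)/(2\alpha+4\beta)}$ in the first case. In the second it
gives $n^{-(2\beta-\alpha-2)/(4\alpha+4\beta+4)}$, up to logarithms. For $\alpha=2$
and $\beta=3$, these are $n^{-5/16}$ and $n^{-1/12}$. Our exponent equals the
minimax exponent of Hall and Horowitz (2007) for linear regression on a single
independently sampled curve.

\section{Discussion}\label{disc}
Three questions are left open. First, we have not optimized the constants in
Theorem~\ref{t1} and Proposition~\ref{p1}. Second, Proposition~\ref{p1} concerns the
sample covariance. It is not a lower bound over all estimators, and we have not
proved a minimax lower bound for the VFAR model. Third, the example after
Theorem~\ref{t4} shows that the full convex comparison needs more than sub-Gaussian
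innovations. It would be useful to characterize the processes for which it holds.

\appendix
\section{Technical proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
We use four elementary properties of the convex order.
\begin{itemize}
\item[(a)] It is transitive and is preserved by bounded linear maps.
\item[(b)] $E(V\mid\mathcal G)\cx V$ for every $\sigma$-field $\mathcal G$.
\item[(c)] If $U$ is a deterministic convex combination of elements $U_b$, each
satisfying $U_b\cx V$, then $U\cx V$.
\item[(d)] It is preserved when both sides converge in $L_1$. Indeed, $F$ is the
increasing limit of the Lipschitz convex functions
$\inf_y\{F(y)+L\|\cdot-y\|\}$ as $L\to\infty$.
\end{itemize}

\subsection{Proofs of Lemma~\ref{l1} and Theorem~\ref{t1}}
{\bf Proof of Lemma~\ref{l1}}. The first inequality in \eqref{eff} follows from
stationarity. Let $\Phi_1,\dots,\Phi_N$ be supported on $J$, and put
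$\Phi(\theta)=\sum_t\Phi_te^{it\theta}$. Condition~\ref{c1} and Parseval's identity
give
\[
E\Big(\sum_t\ip{\Phi_t}{X_t}\Big)^2
=\int_{-\pi}^\pi\ip{\Phi(\theta)}{\cF_\theta\Phi(\theta)}\,d\theta
\le\cM_k\sum_t\ip{\Phi_t}{\Sigma_0\Phi_t}.
\]
By the Cauchy--Schwarz inequality, the same bound holds with $N$ in place of
$\cM_k$. Finally, $\min(\cM_k,N)\le N/m_k(N)$. $\square$

\medskip
A {\it contraction} is a matrix of norm at most one. Call a finite family $(P_a)$ of
matrices of a common size {\it balanced} if $\sum_aP_aP_a^*\le I$ and
$\sum_aP_a^*P_a\le I$. The noncommutative Grothendieck inequality (Haagerup, 1985;
see also Naor, Regev and Vidick, 2014) states that, for every bilinear form
$\omega$ on complex square matrices and all balanced families $(P_a),(Q_a)$,
\begin{equation}\label{ncg}
\Big|\sum_a\omega(P_a,Q_a)\Big|\le2\sup_{\|P\|,\|Q\|\le1}|\omega(P,Q)|.
\end{equation}

\begin{lemma}\label{l2}
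Let $(P_a)$ and $(Q_a)$ be balanced families of real, possibly rectangular,
matrices. There are finitely many real contractions $P_b',Q_b'$ and probability
weights $\pi_b$ such that, for every vector-valued bilinear map $\Gamma$,
\[
\sum_a\Gamma(P_a,Q_a)=4\sum_b\pi_b\Gamma(P_b',Q_b').
\]
\end{lemma}
{\bf Proof}. Let $\omega$ be a real bilinear form with $|\omega(P,Q)|\le1$ on real
contractions. Extend it to square matrices of a common size by ignoring the added
entries, and then to complex matrices by bilinearity. The real and imaginary parts
of a complex contraction are contractions, and
\[
\operatorname{Re}\omega(P^{(1)}+iP^{(2)},Q^{(1)}+iQ^{(2)})
=\omega(P^{(1)},Q^{(1)})-\omega(P^{(2)},Q^{(2)}).
\]
So the extension has norm at most $2$. Padding with zeros keeps a family balanced,
and \eqref{ncg} gives $|\sum_a\omega(P_a,Q_a)|\le4$.

In the finite-dimensional tensor product of the two matrix spaces, the convex hull
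of the tensor products of two contractions is compact and symmetric. By the
separation theorem, it contains one quarter of the sum of the tensor products of
$P_a$ and $Q_a$. Every bilinear map is linear on this tensor product, which proves
the claim. $\square$

\begin{lemma}\label{l3}
In the setting of Theorem~\ref{t1}, suppose that the sequences $(U_t)$ and $(V_t)$
are independent of each other. Then
\[
\frac1N\sum_{t=1}^NU_t\otimes V_t\cx\frac4m\sum_{i=1}^mZ_i\otimes Z_i'.
\]
\end{lemma}
{\bf Proof}. {\it Step 1: reduction to matrices.} By the first inequality in
\eqref{eff}, $U_t$ is square integrable and lies almost surely in the closed range
of $\Sigma_U$. The same holds for $V_t$ and $\Sigma_V$. Project onto finitely many
eigenvectors with positive eigenvalues and whiten. By (a) and (d), we may assume
that $\Sigma_U=I_{d_1}$ and $\Sigma_V=I_{d_2}$. Write
\[
U_t=(N/m)^{1/2}B_tg,\qquad V_t=(N/m)^{1/2}C_tg',
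\]
with deterministic matrices $B_t,C_t$ and independent standard Gaussian vectors
$g,g'$. The first inequality in \eqref{eff} says that $\sum_tB_tB_t^T\le mI$. The
second says that $(B_1^T,\dots,B_N^T)$ is a contraction, that is,
$\sum_tB_t^TB_t\le I$. The same bounds hold for $(C_t)$.

{\it Step 2: balancing.} For $i\le m$ and $t\le N$, let $P_{it}$ be a vertical stack
of $m$ blocks, with $i$th block $m^{-1/2}B_t$ and all other blocks zero. Then
\[
\sum_{i,t}P_{it}^TP_{it}=\sum_tB_t^TB_t\le I,
\]
and $\sum_{i,t}P_{it}P_{it}^T$ is block diagonal with every block equal to
$m^{-1}\sum_tB_tB_t^T\le I$. Hence $(P_{it})$ is balanced. So is the family
$(Q_{it})$ built in the same way from $(C_t)$. Let $(y)_i$ denote the $i$th block of
a vector $y$, and define the random bilinear map
\[
\Gamma(P,Q)=\frac1m\sum_{i=1}^m(Pg)_i\otimes(Qg')_i .
\]
Since $\Gamma(P_{it},Q_{it})=m^{-2}B_tg\otimes C_tg'$, Lemma~\ref{l2} gives
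\[
\frac1N\sum_tU_t\otimes V_t=\frac1m\sum_tB_tg\otimes C_tg'
=\sum_{i,t}\Gamma(P_{it},Q_{it})=4\sum_b\pi_b\Gamma(P_b',Q_b').
\]
Here $\pi_b,P_b',Q_b'$ do not depend on $(g,g')$.

{\it Step 3: completing the contractions.} Let $P,Q$ be contractions, and let
$\tilde g,\tilde g'$ be further independent standard Gaussian vectors. Then
\[
z=Pg+(I-PP^T)^{1/2}\tilde g,\qquad z'=Qg'+(I-QQ^T)^{1/2}\tilde g'
\]
are independent standard Gaussian vectors in $\bR^{md_1}$ and $\bR^{md_2}$. Moreover
$\Gamma(P,Q)=E\{m^{-1}\sum_i(z)_i\otimes(z')_i\mid g,g'\}$. By (b),
$\Gamma(P,Q)\cx m^{-1}\sum_iZ_i\otimes Z_i'$, and (c) completes the proof. $\square$

\medskip
{\bf Proof of Theorem~\ref{t1}}. We use the standard Gaussian decoupling by
rotation. Let $(U_t',V_t')_{t\le N}$ be an independent copy of $(U_t,V_t)_{t\le N}$.
Put $S=N^{-1}\sum_tU_t\otimes V_t$, and define $S'$ from the copy in the same way.
By (b), $S-ES\cx S-S'$. The joint law is unchanged when $(U,V)$ and $(U',V')$ are
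replaced by their sum and their difference, each divided by $\sqrt2$. Hence
\begin{equation}\label{rot}
S-S'\overset d=\frac1N\sum_tU_t\otimes V_t'+\frac1N\sum_tU_t'\otimes V_t .
\end{equation}
Lemma~\ref{l3} applies to each term on the right, and (c) gives \eqref{cross}.

When $V=U$, the right side of \eqref{rot} is the image of
$N^{-1}\sum_tU_t\otimes U_t'$ under the linear map $B\mapsto B+B^*$. By
Lemma~\ref{l3} and (a), it is dominated by
$4m^{-1}\sum_i(Z_i\otimes Z_i'+Z_i'\otimes Z_i)$. By \eqref{rot} applied to $(Z_i)$,
this has the law of $4(W_m-W_m')$, which proves \eqref{auto}. The final assertions
follow from Lemma~\ref{l1}. $\square$

\subsection{Proof of Proposition~\ref{p1}}
Here $2\pi\cF_\theta=(1-a^2)|1-ae^{i\theta}|^{-2}\Sigma$, and the scalar factor has
maximum $(1+a)/(1-a)=\cM$. Let $\mu_1,\dots,\mu_n\in[0,\cM]$ be the eigenvalues of
$(a^{|s-t|})_{s,t\le n}$. They sum to $n$. Diagonalizing this matrix gives
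\[
\wh\Sigma_0-\Sigma\overset d=n^{-1}\sum_i\mu_i\zeta_i,\qquad
\zeta_i=Z_i\otimes Z_i-\Sigma,
\]
with i.i.d.\ $Z_i\sim N(0,\Sigma)$.

Put $H=\lfloor(\cM+1)/8\rfloor\le n/4$. For $h\le H$, Bernoulli's inequality gives
$a^{2h}\ge1-4h/(\cM+1)\ge1/2$. Therefore
\[
\sum_i\mu_i^2=n+2\sum_{h=1}^{n-1}(n-h)a^{2h}\ge\tfrac34n(H+1)\ge n\cM/12 .
\]
Let $N_0$ be the number of $\mu_i$ that are at least $\cM/24$. Then
$\sum_i\mu_i^2\le N_0\cM^2+n\cM/24$, so $N_1=\min(N_0,m)\ge n/(24\cM)$.

If $\zeta$ is centered and independent of $Y$, then $b\mapsto EF(Y+b\zeta)$ is convex
and minimal at $0$, hence nondecreasing on $[0,\infty)$. We may therefore lower the
coefficients one at a time, which gives
\[
\frac1{576N_1}\sum_{i\le N_1}\zeta_i\cx\frac{\cM}{24n}\sum_{i\le N_1}\zeta_i
\cx\wh\Sigma_0-\Sigma .
\]
Finally, the mean of $\zeta_1,\dots,\zeta_m$ is the average of the means over all
subsets of size $N_1$. By (c), $W_m-\Sigma\cx N_1^{-1}\sum_{i\le N_1}\zeta_i$.
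$\square$

\subsection{Proofs of Theorems~\ref{t2} and \ref{t3}}
We use two classical facts; see Vershynin (2018). By Gaussian concentration, the
supremum of a centered Gaussian process with variances at most $\sigma^2$ is within
$C\sigma\sqrt x$ of its mean in $L_x$, for $x\ge1$. By Chevet's inequality, a
standard Gaussian matrix $H$ and bounded symmetric sets $K_1,K_2$ satisfy
\[
E\sup_{u\in K_1,v\in K_2}\ip{u}{Hv}\le C\{w(K_1)\rad(K_2)+w(K_2)\rad(K_1)\}.
\]
Here $\rad$ is the Euclidean radius and $w(K)=E\sup_{u\in K}\ip ug$ is the Gaussian
width.

The next lemma records standard estimates for independent samples. In it,
$\sigma_a,w_a,r_a$ refer to $\Sigma_U$ for $a=1$ and to $\Sigma_V$ for $a=2$. The
trace and the norm of that operator are denoted by $\tau_a$ and $\ell_a$.

\begin{lemma}\label{l4}
Let $G=m^{-1}\sum_iZ_i\otimes Z_i'$ and $x\ge1$. The $L_x$ norm of
$\sup_{T_1\times T_2}|\ip{\Phi}{G\Psi}|$ is at most the right side of \eqref{unif}.
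Moreover,
\begin{equation}\label{hs}
\big\|\|G\|_\cS\big\|_{L_x}\le C\Big\{\sqrt{\frac{\tau_1\tau_2}m}
+\sqrt{\ell_1\ell_2}\Big(\sqrt{\frac xm}+\frac xm\Big)
+\frac{\sqrt{x\tau_1\ell_2}+\sqrt{x\tau_2\ell_1}}m\Big\}.
\end{equation}
\end{lemma}
{\bf Proof}. By monotone convergence we may take $T_1,T_2$ finite and symmetric. Let
$K=\{(\ip{\Psi}{Z_i'})_{i\le m}:\Psi\in T_2\}\subset\bR^m$. The two facts above give
\begin{equation}\label{radK}
\|\rad(K)\|_{L_x}\le C(\sigma_2\sqrt m+w_2+\sigma_2\sqrt x).
\end{equation}
For fixed $g\in\bR^m$, the sum $\sum_ig_iZ_i'$ has the law of $\|g\|Z_1'$.
Minkowski's inequality thus gives $\|w(K)\|_{L_x}\le C\sqrt m\,(w_2+\sigma_2\sqrt x)$.
Conditionally on $(Z_i')$, the two facts bound the $L_x$ norm of
$m\sup\ip{\Phi}{G\Psi}$ by
\[
C\{\sigma_1w(K)+(w_1+\sigma_1\sqrt x)\rad(K)\}.
\]
Taking the $L_x$ norm over $(Z_i')$ proves the first claim.

For \eqref{hs}, let $T_2$ be the unit ball, so that $\sigma_2^2=\ell_2$ and
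$w_2^2\le\tau_2$. Given $(Z_i')$, the operator $mG$ is Gaussian with
$E\|mG\|_\cS^2=\tau_1\sum_i\|Z_i'\|^2$. Its inner product with an operator $B$ of unit
Hilbert--Schmidt norm has variance at most
$\ell_1\sum_i\|BZ_i'\|^2\le\ell_1\rad(K)^2$. So the conditional $L_x$ norm of
$\|mG\|_\cS$ is at most
\[
\Big(\tau_1\sum_i\|Z_i'\|^2\Big)^{1/2}+C\sqrt{x\ell_1}\,\rad(K).
\]
By concentration, $(\sum_i\|Z_i'\|^2)^{1/2}$ has $L_x$ norm at most
$\sqrt{m\tau_2}+C\sqrt{x\ell_2}$. Together with \eqref{radK}, this gives \eqref{hs}.
$\square$

\medskip
To prove Theorem~\ref{t2}, apply \eqref{cross} with
$F(B)=\sup_{T_1\times T_2}|\ip{\Phi}{B\Psi}|^x$. Then use Lemma~\ref{l4} and Markov's
inequality in the form $P(|\xi|>e\|\xi\|_{L_x})\le e^{-x}$.

To prove Theorem~\ref{t3}, apply \eqref{cross} with $J=\{j\}$, $K=\{k\}$ and
$F(B)=\|B\|_\cS^x$. Since $2\sqrt{x\lambda_0\lambda_*}\le\lambda_0+x\lambda_*$,
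\eqref{hs} shows that $\|\wh\Sigma_{h,jk}-\Sigma_{h,jk}\|_\cS$ has $L_x$ norm at most
$CB(x)$. The elementwise bound follows from Markov's inequality and a union bound.
For $x\ge2$, the triangle inequality in $L_{x/2}$ bounds the $L_x$ norm of the
Frobenius error by $CpB(x)$. For $1\le x<2$, use $B(2)\le2B(x)$. $\square$

\subsection{Proof of Theorem~\ref{t4}}
We use two further results.

First, van Handel (2025) proved that a centered random vector $\xi$ in $\bR^d$ with
$\|\ip u\xi\|_{\psi_2}\le\|u\|$ for all $u$ satisfies $\xi\cx Cg$, where
$g\sim N(0,I_d)$. After whitening, this says the following. If
$\|\ip u\xi\|_{\psi_2}\le\kappa\|\ip u\xi\|_{L_2}$ for all $u$, then
$\xi\cx C\kappa\tilde\xi$, where $\tilde\xi$ is centered Gaussian with the same
covariance as $\xi$.

Second, let $f_1,\dots,f_N$ be independent processes on a finite set $T$, with
$\|f_i(y)\|_{\psi_2}\le K$ and $\|f_i(y)-f_i(y')\|_{\psi_2}\le d(y,y')$. Dirksen
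(2015, Theorem~5.5) shows that, for $x\ge1$, with probability at least $1-e^{-x}$,
\begin{equation}\label{dirk}
\sup_{y\in T}\Big|\frac1N\sum_i\{f_i(y)^2-Ef_i(y)^2\}\Big|
\le C\Big\{\frac{\gamma_2^2}N+\frac{K\gamma_2}{\sqrt N}
+K^2\Big(\sqrt{\frac xN}+\frac xN\Big)\Big\}.
\end{equation}
Here $\gamma_2=\gamma_2(T,d)$ is Talagrand's functional. When $d$ is the canonical
distance of a centered Gaussian process, the majorizing measure theorem bounds
$\gamma_2$ by $C$ times the expected supremum of that process.

Rescale so that $\sigma_1=\sigma_2=1$. It suffices to prove the bound for all finite
subsets of $T_1$ and $T_2$. Put $N=n-h$,
$a_{ts}=\ip{\Phi}{A_{t-s}\varepsilon_s}$ and
$b_{ts}=\ip{\Psi}{A_{t+h-s}\varepsilon_s}$. Then
$\ip{\Phi}{(\wh\Sigma_h-\Sigma_h)\Psi}=I_1+I_2$, where
\[
I_1=\frac1N\sum_{t=1}^N\sum_{s\ne s'}a_{ts}b_{ts'},\qquad
I_2=\frac1N\sum_{t=1}^N\sum_s\{a_{ts}b_{ts}-E(a_{ts}b_{ts})\}.
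\]
Both are $L_1$ limits of the sums over $|s|,|s'|\le L$. We regard them as vectors
indexed by $(\Phi,\Psi)$.

{\it The off-diagonal term.} We decouple by the usual random partition (Vershynin,
2018, Section~6.1). The truncated $I_1$ is four times the average, over all
partitions $(\Lambda,\Lambda')$ of $\{-L,\dots,L\}$, of the sum restricted to
$s\in\Lambda$ and $s'\in\Lambda'$. The law of a restricted sum does not change if
$(\varepsilon_{s'})_{s'\in\Lambda'}$ is taken from an independent copy
$\varepsilon'$. It then equals the conditional expectation of
\[
Y=\frac1N\sum_t\ip{\Phi}{X_t}\ip{\Psi}{X'_{t+h}}
\]
given $(\varepsilon_s)_{s\in\Lambda}$ and $(\varepsilon'_{s'})_{s'\in\Lambda'}$, where
$X'$ is generated by $\varepsilon'$. By (b), (c) and (d), $I_1\cx4Y$.

Every linear functional of the vector $(\ip{\Phi}{X_t})_{\Phi,t}$ is a sum of
independent linear functionals of the $\varepsilon_s$. Its $\psi_2$ norm is therefore
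at most $C\kappa$ times its $L_2$ norm. Apply van Handel's theorem to this vector
conditionally on $X'$, and then to $(\ip{\Psi}{X'_{t+h}})_{\Psi,t}$. This gives
$Y\cx C\kappa^2\widetilde Y$, where $\widetilde Y$ is defined from two independent
Gaussian processes with the autocovariances of $X$. Lemmas~\ref{l1}, \ref{l3} and
\ref{l4} now bound the $L_x$ norm of $\sup|I_1|$ by the right side of \eqref{unif2}.

{\it The diagonal term.} For $i=1,\dots,N$, define
\[
f_i^\pm(\Phi,\Psi)=\Big\{\sum_{s\in i+N\bZ}\ \sum_{t=1}^N(a_{ts}\pm b_{ts})^2\Big\}^{1/2}.
\]
For each sign these processes are independent over $i$, and
\[
I_2=\frac1{4N}\sum_i\big[(f_i^+)^2-E(f_i^+)^2-(f_i^-)^2+E(f_i^-)^2\big].
\]
The map $(t,s)\mapsto t-s$ is a bijection from $\{1,\dots,N\}\times(i+N\bZ)$ onto
$\bZ$. Over this index set, therefore, $\sum Ea_{ts}^2=\ip{\Phi}{\Sigma_0\Phi}$ and
$\sum Eb_{ts}^2=\ip{\Psi}{\Sigma_0\Psi}$. The triangle inequality for the $\psi_1$ norm
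gives
\[
\|f_i^\pm\|_{\psi_2}^2=\|(f_i^\pm)^2\|_{\psi_1}
\le\sum\|a_{ts}\pm b_{ts}\|_{\psi_2}^2
\le2\kappa^2\{\ip{\Phi}{\Sigma_0\Phi}+\ip{\Psi}{\Sigma_0\Psi}\}.
\]
Each $f_i^\pm$ satisfies the triangle inequality in $(\Phi,\Psi)$. So the $\psi_2$
norms of its increments are at most $\sqrt2\kappa$ times the canonical distance of
$\ip{\Phi}{Z}+\ip{\Psi}{Z'}$, where $Z,Z'$ are independent $N(0,\Sigma_0)$. Thus
\eqref{dirk} applies with $K=2\kappa$ and $\gamma_2\le C\kappa(w_1+w_2)$. Since
$N\ge m$, it bounds $\sup|I_2|$ by the right side of \eqref{unif2}. Replacing $x$ by
$x+\log3$ and taking a union bound completes the proof. $\square$

\subsection{Proof of Theorem~\ref{t5}}
Fix $j$ and $l\le M$. Drop the index $j$ and the lag, and write $\lambda=\lambda_l$,
$\phi=\phi_l$ and $\Delta=\wh\Sigma-\Sigma$. We work in the closed span of the
$\phi_i$, which contains the data almost surely. Put
\[
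g=\min_{i\ne l}|\lambda_i-\lambda|,\qquad d_l=g,\qquad
d_i=|\lambda_i-\lambda|\ \ (i\ne l),\qquad D=\sum_id_i\,\phi_i\otimes\phi_i,
\]
\[
a=\sup_i\lambda_i/d_i,\qquad b=\sum_i\lambda_i/d_i,\qquad
\delta=\|D^{-1/2}\Delta D^{-1/2}\|.
\]
The weighted norm $\delta$ is the one used by Wahl (2019).

{\it Step 1: bounds on $a$ and $b$.} Since $g\le\lambda$ and
$\lambda_i\le\lambda+d_i$, we have $1\le a\le2\lambda/g$. We claim that
\begin{equation}\label{ab}
a\le Cl^\nu,\qquad b\le Cl^\nu x .
\end{equation}
For $\nu=\alpha+1$, this follows from $a\le b\le\lambda_0/g\le\lambda_0c_0^{-1}l^{\alpha+1}$.
For $\nu=1$, summing the gaps in Condition~\ref{c3} gives
\[
d_i\ge ci^{-\alpha}\ \ (i\le l/2),\qquad
d_i\ge c(|i-l|\vee1)l^{-\alpha-1}\ \ (l/2<i<2l),\qquad
d_i\ge cl^{-\alpha}\ \ (i\ge2l).
\]
In these three ranges, $\lambda_i/d_i$ is at most $C$, $Cl/(|i-l|\vee1)$ and
$C(l/i)^\alpha$, respectively. Hence $a\le Cl$ and $b\le Cl\log(3l)\le Clx$.

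{\it Step 2: the good event.} The bound \eqref{unif2} is available in both cases,
since the right side of \eqref{unif} is no larger, up to a constant. Apply it with
$m=m_1(n)$ and with $T_1=T_2$ equal to the image of the unit ball under $D^{-1/2}$.
Then $\sigma_1^2=a$ and $w_1^2\le b$. With probability at least $1-e^{-x}$,
\[
\delta\le C\big[\{a(b+ax)/m\}^{1/2}+(b+ax)/m\big].
\]
By \eqref{ab}, $(b+ax)/m\le Cl^\nu\eta^2\le1$ when $c$ is small. So
$\delta^2\le Cal^\nu\eta^2$. Using $a\le Cl^\nu$ and $ag\le2\lambda$, we obtain
\begin{equation}\label{delta}
\delta\le Cl^\nu\eta\le1/4,\qquad\delta^2g\le C\lambda\eta .
\end{equation}
Applied to singletons, \eqref{unif2} also gives
\begin{equation}\label{single}
|\ip{\phi_{jl}}{(\wh\Sigma_{0,jk}-\Sigma_{0,jk})\phi_{kl'}}|
\le C(\lambda_{jl}\lambda_{kl'})^{1/2}\eta .
\end{equation}
By a union bound, \eqref{delta} and \eqref{single} hold for all indices with
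probability at least $1-2p^2M^2e^{-x}$.

{\it Step 3: perturbation.} We have $\Sigma-\delta D\le\wh\Sigma\le\Sigma+\delta D$.
The min-max principle, applied with the spans of $\{\phi_i\}_{i\le l}$ and
$\{\phi_i\}_{i\ge l}$, gives $|\wh\lambda_l-\lambda|\le\delta g$. Hence
$|\wh\lambda_l-\lambda_i|\ge(1-\delta)d_i$ for $i\ne l$. Write
$\wh\phi_l=\rho\phi+v$ with $v\perp\phi$ and $\rho\ge0$. The equation
$(\wh\lambda_l-\Sigma)\wh\phi_l=\Delta\wh\phi_l$ yields
\[
(1-\delta)\|D^{1/2}v\|\le\|D^{-1/2}\Delta\wh\phi_l\|
\le\delta(g^{1/2}+\|D^{1/2}v\|).
\]
Thus $\|D^{1/2}v\|\le2\delta g^{1/2}$ and $\|v\|\le2\delta$. It follows that
$1-\rho\le\|v\|^2\le\delta$ and $\|\wh\phi_l-\phi\|\le3\delta$, which is the
eigenfunction bound.

The inner product of the same equation with $\phi$ gives
\[
|\wh\lambda_l-\lambda-\ip{\phi}{\Delta\phi}|=|\ip{\phi}{\Delta v}|/\rho\le3\delta^2g .
\]
With \eqref{delta} and \eqref{single}, this is the eigenvalue bound.

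Finally, $\ip{v}{\wh\Sigma v}\le(a+\delta)\|D^{1/2}v\|^2\le9\delta^2\lambda$ and
$\ip{\phi}{\wh\Sigma\phi}\le2\lambda$. Therefore
\[
\frac1n\sum_t\ip{\wh\phi_l-\phi}{X_{tj}}^2
=\|\wh\Sigma^{1/2}(\wh\phi_l-\phi)\|^2\le25\delta^2\lambda .
\]
By the Cauchy--Schwarz inequality over $t$, $\wh\sigma_{jkll'}$ differs from
$\ip{\phi_{jl}}{\wh\Sigma_{0,jk}\phi_{kl'}}$ by at most
$C(l+l')^\nu\eta(\lambda_{jl}\lambda_{kl'})^{1/2}$. Now use \eqref{single}. $\square$

\subsection{Proof of Theorem~\ref{t6}}
Put $\tau=q^{-\alpha}$ and $\Omega_k=\Sigma_{kk}+\tau I$. The covariance operator of
$\Omega_k^{-1/2}X_{tk}$ has norm at most one and trace at most
$q+\tau^{-1}\sum_{l>q}\lambda_{kl}\le Cq$. The sequence $(\varepsilon_{tj})_t$ is
i.i.d.\ with covariance at most $\Sigma_{jj}$, so it belongs to $\cE(\Sigma_{jj},m)$
for every $m\le n$. Theorem~\ref{t2}, and Theorem~\ref{t1} combined with \eqref{hs},
show that with probability at least $1-2p^2e^{-x}$, for all $j$ and $k$,
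\begin{equation}\label{event}
\|\Omega_j^{-1/2}(\wh\Sigma_{jk}-\Sigma_{jk})\Omega_k^{-1/2}\|\le C\epsilon,\qquad
\Big\|\frac1n\sum_t\varepsilon_{tj}\otimes\Omega_k^{-1/2}X_{(t-1)k}\Big\|_\cS
\le C\epsilon .
\end{equation}
We work on this event. Fix a row $j$, and let $J$ be its support.

{\it Step 1: restricted eigenvalues.} Since $\epsilon\le c$, \eqref{event} and the
min-max principle give
\begin{equation}\label{order}
\Omega_k\le2(\wh\Sigma_{kk}+\tau I),\qquad\wh\lambda_{kq}\ge c_1\tau/2,\qquad
\wh\lambda_{k(q+1)}\le C\tau .
\end{equation}
Write $|B|_k=\|B\wh\Sigma_{kk}^{1/2}\|_\cS$. If $B=B\wh P_k$, then \eqref{order} gives
\begin{equation}\label{equiv}
\tau^{1/2}\|B\|_\cS\le\|B\Omega_k^{1/2}\|_\cS\le C|B|_k .
\end{equation}
For a row $B=(B_1,\dots,B_p)$, let
$\|B\|_n^2=n^{-1}\sum_t\|BX_{t-1}\|^2=\tr(B\wh\Sigma B^*)$. By \eqref{event},
\begin{equation}\label{quad}
\big|\|B\|_n^2-\tr(B\Sigma B^*)\big|
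\le C\epsilon\Big(\sum_k\|B_k\Omega_k^{1/2}\|_\cS\Big)^2 .
\end{equation}
Suppose that $B_k=B_k\wh P_k$ for all $k$. Use Condition~\ref{c5} and \eqref{equiv},
and apply \eqref{quad} both to $B$ and to each block separately. This gives
\begin{equation}\label{re}
\|B\|_n^2\ge\underline\mu\sum_k|B_k|_k^2-C\epsilon\Big(\sum_k|B_k|_k\Big)^2 .
\end{equation}

{\it Step 2: truncation error.} Let $Q=I-\wh P_k$. By \eqref{order},
$\|Q\Omega_k^{1/2}\|\le C\tau^{1/2}$. Choose a constant $c_2\in(0,1]$ such that
$\lambda_{kl}\ge2\wh\lambda_{k(q+1)}$ for $l\le c_2q$. Since $Q$ commutes with
$\wh\Sigma_{kk}$,
\[
(\lambda_{kl}-\wh\Sigma_{kk})Q\phi_{kl}=-Q(\wh\Sigma_{kk}-\Sigma_{kk})\phi_{kl}.
\]
For $l\le c_2q$, the operator on the left is at least $\lambda_{kl}/2$ on the range of
$Q$. So \eqref{event} gives
\[
\|Q\phi_{kl}\|\le C\lambda_{kl}^{-1}\tau^{1/2}\epsilon(\lambda_{kl}+\tau)^{1/2}
\le C\epsilon\tau^{1/2}l^{\alpha/2}.
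\]
Condition~\ref{c4}(ii) implies $\|A_{jk}\phi_{kl}\|\le Cl^{-\beta}$. As
$\beta>\alpha/2+1$,
\[
\|A_{jk}Q\|_\cS\le\sum_{l\le c_2q}\|A_{jk}\phi_{kl}\|\,\|Q\phi_{kl}\|
+\Big(\sum_{l>c_2q}\|A_{jk}\phi_{kl}\|^2\Big)^{1/2}\le Cb,
\]
where $b=\epsilon\tau^{1/2}+q^{1/2-\beta}$. The same argument applied to $A_{jk}^*$
gives $\|(I-\wh P_j)A_{jk}\|_\cS\le Cb$.

Put $A_k^\circ=\wh P_jA_{jk}\wh P_k$ and $R_k=\wh P_jA_{jk}(I-\wh P_k)$. Both vanish
for $k\notin J$. We have shown that
\[
\|A_k^\circ-A_{jk}\|_\cS\le Cb,\qquad\|R_k\Omega_k^{1/2}\|_\cS\le C\tau^{1/2}b .
\]
By \eqref{quad}, the definition of $\bar\mu$ and the choice of $\gamma_n$,
\[
\|R\|_n^2\le C(\bar\mu+s\epsilon)s\tau b^2\le s\gamma_n^2 .
\]

{\it Step 3: the basic inequality.} This is the standard lasso argument. Let
$\Delta_k=\wh A_{jk}-A_k^\circ$, $L=\sum_k|\Delta_k|_k$ and
$L_J=\sum_{k\in J}|\Delta_k|_k$. We have
$\wh P_jX_{tj}=A^\circ X_{t-1}+RX_{t-1}+\wh P_j\varepsilon_{tj}$. By \eqref{event} and
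\eqref{equiv},
\[
\frac1n\sum_t\ip{\varepsilon_{tj}}{\Delta X_{t-1}}\le C\epsilon L\le\gamma_nL/2 .
\]
Comparing the values of \eqref{crit} at the minimizer and at $A^\circ$ gives
\[
\tfrac12\|\Delta\|_n^2\le\|\Delta\|_n\|R\|_n+\gamma_nL/2+\gamma_n(2L_J-L).
\]
Therefore
\[
\tfrac14\|\Delta\|_n^2+\gamma_nL/2\le s\gamma_n^2+2\gamma_nL_J .
\]
If $L_J\le s\gamma_n$, then $L\le6s\gamma_n$. Otherwise the right side is at most
$3\gamma_nL_J$, so $L\le6L_J$ and $\|\Delta\|_n^2\le12\gamma_nL_J$. In this case
\eqref{re} and $s\epsilon\le c$ give $\|\Delta\|_n^2\ge\underline\mu L_J^2/(2s)$, so
$L_J\le24s\gamma_n/\underline\mu$. In both cases $L\le Cs\gamma_n$. By \eqref{equiv}
and Step~2,
\[
\sum_k\|\wh A_{jk}-A_{jk}\|_\cS\le C\tau^{-1/2}L+Csb\le C'sq^{\alpha/2}\gamma_n .
\]
The bound holds for every row $j$ on the event \eqref{event}. $\square$

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

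Basu, S. and Michailidis, G. (2015). Regularized estimation in sparse
high-dimensional time series models. {\it Ann. Statist.} 43, 1535--1567.

Chen, J. and Sanz-Alonso, D. (2026). Concentration inequalities for sample
cross-covariances. arXiv:2605.16733.

Dirksen, S. (2015). Tail bounds via generic chaining. {\it Electron. J. Probab.} 20,
no.~53.

Fang, Q., Guo, S. and Qiao, X. (2022). Finite sample theory for high-dimensional
functional/scalar time series with applications. {\it Electron. J. Stat.} 16,
527--591.

Guo, S. and Qiao, X. (2018). A general theory for large-scale curve time series via
functional stability measure. arXiv:1812.07619.

Guo, S. and Qiao, X. (2023). On consistency and sparsity for high-dimensional
functional time series with application to autoregressions. {\it Bernoulli} 29,
451--472.

Haagerup, U. (1985). The Grothendieck inequality for bilinear forms on
$C^*$-algebras. {\it Adv. Math.} 56, 93--116.

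Hall, P. and Horowitz, J.~L. (2007). Methodology and convergence rates for
functional linear regression. {\it Ann. Statist.} 35, 70--91.

Han, F. and Li, Y. (2020). Moment bounds for large autocovariance matrices under
dependence. {\it J. Theoret. Probab.} 33, 1445--1492.

Jirak, M. (2016). Optimal eigen expansions and uniform bounds. {\it Probab. Theory
Related Fields} 166, 753--799.

Jirak, M. and Wahl, M. (2023). Relative perturbation bounds with applications to
empirical covariance operators. {\it Adv. Math.} 412, 108808.

Koltchinskii, V. and Lounici, K. (2017). Concentration inequalities and moment
bounds for sample covariance operators. {\it Bernoulli} 23, 110--133.

Krahmer, F., Mendelson, S. and Rauhut, H. (2014). Suprema of chaos processes and the
restricted isometry property. {\it Comm. Pure Appl. Math.} 67, 1877--1904.

Mas, A. and Ruymgaart, F. (2015). High-dimensional principal projections.
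{\it Complex Anal. Oper. Theory} 9, 35--63.

Naor, A., Regev, O. and Vidick, T. (2014). Efficient rounding for the noncommutative
Grothendieck inequality. {\it Theory Comput.} 10, 257--295.

Pisier, G. (1978). Grothendieck's theorem for noncommutative $C^*$-algebras, with an
appendix on Grothendieck's constants. {\it J. Funct. Anal.} 29, 397--415.

Regev, O. and Vidick, T. (2014). Elementary proofs of Grothendieck theorems for
completely bounded norms. {\it J. Operator Theory} 71, 491--506.

Song, A. and Talagrand, M. (2026). A very short proof of the subgaussian
convex-order comparison theorem. arXiv:2610.07876.

van Handel, R. (2025). On the subgaussian comparison theorem. arXiv:2512.18588.

Vershynin, R. (2018). {\it High-Dimensional Probability}. Cambridge University Press.

Wahl, M. (2019). On the perturbation series for eigenvalues and eigenprojections.
arXiv:1910.08460.
\par\endgroup
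\end{document}
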